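\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The Wecken theorem for compact ANRs]{The Wecken theorem and the fixed point property for compact ANRs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nielsen number is a lower bound for the number of fixed points of a self-map of any compact ANR. The theorem of Wecken, Shi and Jiang, by which this bound is attained, is a theorem about polyhedra. We prove it for every compact connected ANR, of finite or infinite dimension, which has no local cut points and is not a surface. As a consequence we characterize the compact ANRs with the fixed point property and the homotopy types in which they occur. In particular, no compact ANR homotopy equivalent to a sphere has the fixed point property.
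\end{abstract}

\maketitle

A point $x$ of a space is a \textit{local cut point} if $U\sm\{x\}$ is disconnected for some connected open neighborhood $U$ of $x$. If $f$ is a self-map of a compact ANR, every map homotopic to $f$ has at least $N(f)$ fixed points, where $N(f)$ is the Nielsen number \cite{Bro}. Our main result says that this bound is sharp.

\begin{teo}\label{main}
Let $X$ be a compact connected ANR which has no local cut points and is not a surface. Then every map $f:X\to X$ is homotopic to a map with exactly $N(f)$ fixed points.
\end{teo}

Here surfaces may have boundary, and ANRs are metrizable of any dimension. For polyhedra Theorem \ref{main} is due to Jiang \cite{Jia}, who completed the work of Wecken \cite{Wec} and Shi \cite{Shi}. Neither the hypothesis on local cut points nor the one on surfaces can be dropped, even for polyhedra \cite{Lop,Jia2}. Versions for topological manifolds are also known (see \cite{Bro66,Fad}). Those proofs take place in maximal simplices or in charts, and an ANR may have nothing of the kind: Borsuk constructed a $2$-dimensional compact absolute retract which contains no disk \cite[Chapter VI]{Bor}. One cannot simply pass to a homotopy equivalent polyhedron either, because the least number of fixed points is not an invariant of the homotopy type. To our knowledge Theorem \ref{main} is new even when $X$ is simply connected and $N(f)=0$, in which case it is the converse of the Lefschetz fixed point theorem for ANRs.

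Theorem \ref{main} leads to a description of all the compact ANRs with the fixed point property. A \textit{cyclic element} of a locally connected continuum is a maximal connected subset which has more than one point and has no cut points of its own.

\begin{teo}\label{fpp}
A compact connected ANR has the fixed point property if and only if every self-map of each of its cyclic elements has non-zero Nielsen number.
\end{teo}

Barmak \cite{Bar} showed that every connected finite complex is weak homotopy equivalent to a space with the fixed point property. His spaces are finite and non-Hausdorff. He pointed out that they cannot be replaced by polyhedra, in view of results of Lopez \cite{Lop} and Waggoner \cite{Wag}. For compact ANRs, the natural setting of the Lefschetz and Nielsen theorems, we determine exactly which homotopy types occur.

\begin{teo}\label{types}
The following are equivalent for a connected finite CW-complex $K$.
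\begin{enumerate}
\item $K$ is homotopy equivalent to a compact ANR with the fixed point property.
\item $K$ is homotopy equivalent to a compact polyhedron with the fixed point property.
\item $K$ is homotopy equivalent to a wedge $K_1\vee\ldots\vee K_r$, $r\ge 0$, of connected finite complexes such that every self-map of each $K_i$ has non-zero Nielsen number.
\end{enumerate}
\end{teo}

The proof of Theorem \ref{main} has the classical outline of Hopf \cite{Hop}, Wecken, Shi and Jiang: make the fixed point set finite, and then move the fixed points along arcs. Each step needs a new argument. After a small perturbation, $f$ factors as $hp$ through a polyhedron. General position is not available, since the image of a simplex under $h$ may have interior. We lower the dimension of the polyhedron instead. Two distant regions of a simplex $\sigma$ have disjoint preimages under $p$, so $h$ maps each small piece of $\sigma$ away from one of these preimages. A homeomorphism of $\sigma$ then allows us to cover each piece from the region that it avoids. By iterating this we reach a map which takes values in a graph near its fixed points. To cancel two fixed points along an arc we have to push the image of the arc off the arc itself. We do so with Menger's theorem on disjoint arcs. The non-planar part of the polyhedron used by Jiang is replaced by large complete graphs, which are supplied by a theorem of Thomassen. Finally, a convergent sequence of cancellations gathers each essential class in one point.

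\medskip

Until the end of the proof of Theorem \ref{main}, $X$ is a compact connected ANR with more than one point, and $d$ is a metric on it. Then $X$ is a \textit{Peano continuum}, that is, a compact, connected and locally connected metric space. Connected open subsets of a Peano continuum are arcwise connected. We write $\beta\cdot\beta'$ for the concatenation of two paths and $\overline\beta$ for the reverse of a path. Oriented arcs are regarded as paths, and homotopies of paths fix the endpoints. A \textit{finite graph} is a compact polyhedron of dimension at most $1$.

We use the following standard properties of ANRs \cite{Bor,Hu}. Open subsets of $X$ are ANRs. The identity of $X$ is a uniform limit of maps which factor through finite simplicial complexes. Sufficiently close maps into a compact ANR are joined by a small homotopy, which is stationary where they agree. Hence a map defined on a closed subset, and sufficiently close to the restriction of a map $g$, has an extension close to $g$.

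A connected open set $U\subseteq N$ will be called \textit{inessential in $N$} if all its loops are null-homotopic in $N$. A point, an arc or a finite tree contained in an open set $N\subseteq X$ has a neighborhood which is inessential in $N$. Indeed, $X$ retracts onto it, and near it the retraction is close to the identity.

A path $\beta$ between two fixed points of $f$ is a \textit{Nielsen path} if $f\beta\simeq\beta$, and in this case the two points are \textit{equivalent}. A homotopy of $f$ which is stationary at both points does not affect this relation. The number $N(f)$ counts the equivalence classes of non-zero index.

\begin{defi}
A fixed point $x$ of $f:X\to X$ is a \textit{sink} if $f$ is constant near $x$. It is a \textit{source} if there is an embedding $e:[-2,2]\to X$ with $e(0)=x$ such that $f$ maps a neighborhood of $x$ into the image of $e$ and $f(e(t))=e(2t)$ for $|t|\le 1$. Sinks and sources are called \textit{simple} fixed points.
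\end{defi}

Simple fixed points are isolated. By the commutativity of the index, sinks have index $1$ and sources have index $-1$. The arc $e$ can be shortened at will, replacing $e(t)$ by $e(\epsilon t)$.

\begin{lema}\label{reduce}
Let $K$ be a finite simplicial complex, let $p:X\to K$ and $h:K\to X$ be maps and let $\epsilon>0$. Suppose that $p$ maps a neighborhood of $\Fix(hp)$ into a subpolyhedron $L$ of dimension $k\ge 2$. Then there is a map $p':X\to K$ such that $hp'$ is $\epsilon$-close to $hp$ and $p'$ maps a neighborhood of $\Fix(hp')$ into a subpolyhedron of dimension at most $k-1$.
\end{lema}
\begin{proof}
Let $O$ be an open neighborhood of $\Fix(hp)$ with $p(O)\subseteq L$. We may assume that $d(x,hp(x))>\epsilon$ for $x\notin O$. Subdivide $K$ so that $L$ is a subcomplex and the image under $h$ of each simplex has diameter less than $\epsilon$. We will take $p'=\psi p$, where $\psi:K\to K$ maps every simplex into itself. Then $hp'$ is $\epsilon$-close to $hp$ and $\Fix(hp')\subseteq O$.

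Let $\sigma$ be a $k$-simplex of $L$. Choose two non-empty open subsets $A,B$ of its interior with disjoint closures. The compact sets $p^{-1}(\overline A)$ and $p^{-1}(\overline B)$ are disjoint. Thus $\sigma$ has a subdivision, with $k$-simplices $\rho_1,\ldots,\rho_m$, such that for every $i$ there is $A_i\in\{A,B\}$ with
\begin{equation}\label{avoid}
h(\rho_i)\cap p^{-1}(A_i)=\emptyset .
\end{equation}
Choose distinct points $a_i\in A_i$. Since $k\ge 2$, there is a homeomorphism $\varphi$ of $\sigma$ which is the identity on the boundary and takes each $a_i$ to the barycenter of $\rho_i$. Let $D_i\subseteq\varphi(A_i)$ be a small closed concentric copy of $\rho_i$. Let $\theta:\sigma\to\sigma$ be the map which expands each $D_i$ radially onto $\rho_i$ and projects $\rho_i\sm D_i$ radially to $\partial\rho_i$. Define $\psi=\theta\varphi$ on $\sigma$. This is the identity on $\partial\sigma$. Do the same in every $k$-simplex of $L$, let $\psi$ be the identity on the lower dimensional simplices of $L$, and extend it over the remaining simplices of $K$ by convexity.

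Let $C$ be the union of all the sets $\varphi^{-1}(D_i)$, for all $\sigma$. Let $L'$ be the union of the $(k-1)$-skeleton of $L$ and all the $\partial\rho_i$. Then $p'$ maps the open set $O\sm p^{-1}(C)$ into $L'$. This open set contains $\Fix(hp')$. Indeed, if $x=hp'(x)$ and $p(x)\in\varphi^{-1}(D_i)$, then $p(x)\in A_i$ and $p'(x)\in\rho_i$, which contradicts (\ref{avoid}).
\end{proof}

\begin{lema}\label{graph}
Let $G$ be a finite graph in a Peano continuum and let $a,b$ be points of a connected open set $O$. Then $G$ is contained in a finite graph $G'$ such that $a$ and $b$ are joined by a path in $G'\cap O$.
\end{lema}
\begin{proof}
We may assume $a\neq b$. Let $A\subseteq O$ be an arc from $a$ to $b$. The compact set $A\cap G$ meets only finitely many components of $G\cap O$. Walk along $A$, and on reaching one of these components go inside it to the last point of $A$ that it contains. This path uses finitely many subarcs of $A$, whose interiors miss $G$. Add them to $G$.
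\end{proof}

The next result extends the Hopf approximation theorem to ANRs. It needs no hypothesis on cut points.

\begin{teo}\label{hopf}
Every map $f:X\to X$ is a uniform limit of maps with finitely many fixed points, all of them simple.
\end{teo}
\begin{proof}
Approximate $f$ by a map $hp$ which factors through a finite complex $K$. Applying Lemma \ref{reduce} repeatedly, starting with $L=K$, we may assume that $p$ maps an open neighborhood $O$ of $\Fix(hp)$ into a finite graph $L\subseteq K$. Subdivide $L$ finely and apply Lemma \ref{graph} to its edges one after another. This approximates $h|_L$ by a map into a finite graph $\Gamma\subseteq X$, which we may enlarge so that it has no isolated points. Extend the approximation to a map $h':K\to X$ close to $h$. If it is close enough, $g=h'p$ satisfies $\Fix(g)\subseteq O$. Moreover $g(O)\subseteq\Gamma$.

Take a compact neighborhood $D\subseteq O$ of $\Fix(g)$. Take a subgraph $\Gamma_0\subseteq\operatorname{int}D$ of a subdivision of $\Gamma$ which is a neighborhood of $\Fix(g)$ in $\Gamma$. A generic piecewise linear approximation $\Gamma_0\to\Gamma$ of $g|_{\Gamma_0}$ has finitely many fixed points, none of them a vertex, and near each one it is linear with slope different from $1$. A further small change, without new fixed points, makes each of these slopes $0$ or $2$. Since $\Gamma$ is an ANR, the resulting map extends to a map $D\to\Gamma$ which is close to $g|_D$, agrees with $g$ on the frontier of $D$, and is constant near each fixed point of slope $0$. Extend it by $g$ outside $D$. All the fixed points of the new map lie in $\Gamma$, and if the approximations are close enough they lie in $\Gamma_0$. They are sinks and sources.
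\end{proof}

From now until the end of the proof of Theorem \ref{main} we assume that $X$ has no local cut points and is not a surface.

\begin{obs}\label{avoidpoints}
If $U\subseteq X$ is open and connected and $F$ is finite, then $U\sm F$ is connected. Moreover, every path $\tau$ in $U$ with endpoints outside $F$ is homotopic in $U$ to a path in $U\sm F$. By induction it suffices to check this for $F=\{z\}$. Take a neighborhood $O$ of $z$, inessential in $U$, which misses the endpoints of $\tau$. Only finitely many components of $\tau^{-1}(O)$ meet $\tau^{-1}(z)$, and in each of them $\tau$ can be rerouted through $O\sm\{z\}$.
\end{obs}

The following construction is of a kind familiar from the theory of partitions \cite{Bin}.

\begin{lema}\label{nbhd}
A continuum $C$ contained in an open set $U\subseteq X$ has a neighborhood $Y\subseteq U$ which is a Peano continuum without local cut points.
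\end{lema}
\begin{proof}
Let $Y_0=C$. Given $Y_{j-1}$ and $\epsilon_j>0$, write $X$ as a finite union of Peano continua of diameter less than $\epsilon_j$, and let $Y_j$ be the union of those which meet $Y_{j-1}$. Then $Y_j$ is a Peano continuum and a neighborhood of $Y_{j-1}$. Choose $0<\delta_j<1/j$ so that points of $Y_j$ at distance less than $3\delta_j$ are joined in $Y_j$ by a path of diameter less than $1/j$. We choose the $\epsilon_i$ inductively so that $\sum_{i>j}\epsilon_i<\delta_j$ for every $j\ge 1$, and so that the closure $Y$ of $V=\bigcup Y_j$ lies in $U$. The set $V$ is open and connected. Each of its points is joined to $Y_j$ by a path in $V$ of diameter less than $\delta_j$. Hence points of $V$ at distance less than $\delta_j$ are joined in $V$ by a path of diameter less than $3/j$.

Let $y\in Y$. The set $V\cap B(y,\delta_j/2)$ lies in one component $V'$ of $V\cap B(y,4/j)$. Then $O=V'\cup(Y\cap B(y,\delta_j/2))$ is an open neighborhood of $y$ in $Y$. The set $V'\sm\{y\}$ is connected and dense in $O$. Therefore $y$ has arbitrarily small open neighborhoods $O$ in $Y$ such that $O$ and $O\sm\{y\}$ are connected, and the lemma follows.
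\end{proof}

\begin{defi}
A point of $X$ is \textit{thick} if each of its neighborhoods contains a homeomorphic copy of every finite graph.
\end{defi}

Thomassen \cite{Tho} proved that a Peano continuum without local cut points (a locally $2$-connected compact metric space, in his terminology) either contains an infinite complete graph or embeds in a closed surface.

\begin{lema}\label{thick}
The set of thick points of $X$ is non-empty and has no isolated points.
\end{lema}
\begin{proof}
Suppose $c$ is not thick. By Lemma \ref{nbhd} and Thomassen's theorem, a neighborhood of $c$ embeds in a surface. Hence a smaller neighborhood $Y$, which is a Peano continuum without local cut points, can be regarded as a subset of $S^2$. The components of $S^2\sm Y$ are bounded by simple closed curves, and only finitely many have diameter greater than any given positive number \cite[Chapter VI]{Why}. These curves are disjoint, since a common point would be a local cut point. If one of them is null-homotopic in $Y$, then $Y$ is a disk. Otherwise, as $X$ is locally contractible, some neighborhood of $c$ contains none of them. Then some neighborhood of $c$ in $S^2$ meets only finitely many components of $S^2\sm Y$. In both cases, by the Schoenflies theorem, $X$ is a surface near $c$. Since $X$ is not a surface, there are thick points.

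Suppose that a thick point $c$ has a neighborhood $O$, inessential in $X$, with no other thick point. Then $M=O\sm\{c\}$ is a surface. It is not planar, since $O$ contains two disjoint copies of the complete graph on five vertices. Thus the interior of $M$ contains two simple closed curves which meet once, transversally. Intersection with the first one defines a class in $H^1(X;\mathbb Z_2)$ which is non-zero on the second one. But the second curve is null-homotopic in $X$, a contradiction.
\end{proof}

We need the topological form of Menger's theorem \cite{Why48}. If $P$ and $Q$ are disjoint closed subsets of a Peano continuum $Y$, and $P\sm F$ is joined to $Q\sm F$ in $Y\sm F$ for every set $F$ of fewer than $n$ points, then there are $n$ disjoint arcs from $P$ to $Q$. When $Y$ has no local cut points, the hypothesis holds as soon as $P$ and $Q$ have at least $n$ points each. The proof of part (2) below is an argument from the theory of linked graphs, due to Jung and to Larman and Mani (see \cite[\S 3.5]{Die}).

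\begin{lema}\label{link}
Let $Y$ be a Peano continuum without local cut points, $Z\subseteq Y$ a finite set and $a\in Y\sm Z$.
\begin{enumerate}
\item Let $Q\subseteq Y\sm\{a\}$ be infinite and closed. There is an arc $R\subseteq Y$ from $a$ to a point $b$, with $R\cap Q=\{b\}$, such that each point of $Z\sm Q$ is joined to $Q$ by a path in $Y\sm R$.
\item Suppose that $Y$ contains a copy of every finite graph, and let $b\notin Z\cup\{a\}$. There is an arc $R\subseteq Y$ from $a$ to $b$ such that $Z$ lies in one path component of $Y\sm R$.
\end{enumerate}
\end{lema}
\begin{proof}
For (1), apply Menger's theorem to $(Z\sm Q)\cup\{a\}$ and $Q$, and stop each arc at its first point in $Q$.

For (2), let $P=Z\cup\{a,b\}$. Take a subdivided complete graph $K\subseteq Y$ whose set $B$ of branch vertices is disjoint from $P$ and has $|P|+2$ elements. There are $|P|$ disjoint arcs from $P$ to $B$. By Lemma \ref{graph}, applied to disjoint neighborhoods of these arcs, we may assume that they are edge-paths in a finite graph $G\supseteq K$. Consider the systems of disjoint simple edge-paths in $G$, one from each point of $P$, each ending at its first point in $B$. Choose a system which uses the least number of edges outside $K$. Two vertices $w,w'\in B$ are not used.

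Let $v$ be the last vertex of a path $A$ of the system, and let $L$ be the subdivided edge of $K$ from $w$ to $v$. Let $x$ be the first point of $L$ which lies in a path $A'$ of the system. We claim that $A'=A$. Otherwise $x$ is an interior point of $L$. We could replace the part of $A'$ after $x$ by the part of $L$ from $x$ to $w$, so by minimality that part of $A'$ lies in $K$. It cannot run towards $w$, so it follows $L$ up to $v\in A$, which is absurd.

Thus $w$ is joined to each path of the system by an initial segment of the corresponding edge of $K$, and this segment misses the other paths. The same holds for $w'$. Join the paths starting at $a$ and $b$ through $w$ to obtain $R$, and join the remaining paths through $w'$.
\end{proof}

In what follows $f:X\to X$ is a map and $V\subseteq W$ are connected open subsets of $X$ with $f(V)\subseteq W$. A homotopy of $f$ is \textit{admissible} if it is stationary outside a compact subset of $V$ and maps $V$ into $W$ at all times.

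Fix a point $y\in V\cap\Fix(f)$. A \textit{state} is a pair $(z,\tau)$, where $z\in V$ and $\tau$ is a path from $f(z)$ to $y$ in $W\sm\{z\}$. Two states are \textit{connected over} a set $A$ if they are joined by a continuous family of states $(z_s,\tau_s)$ with all $z_s\in A$. There are two basic ways to move a state. We can deform $\tau$ in $W\sm\{z\}$. And if $I\subseteq V$ is an arc from $z$ to $z'$ which is disjoint from $\tau$ and from $f(I)$, then $(z,\tau)$ is connected over $I$ to $(z',\overline{fI}\cdot\tau)$. For points of an ordered arc we use the interval notation $[z,z']$.

\begin{lema}\label{whitney}
Let $E\subseteq V$ be an arc. Let $J=[z_0,z_1]$ be a subarc of its interior which has no fixed points and has a thick point $c$ in its interior. Let $(z_0,\tau_0)$ and $(z_1,\tau_1)$ be states such that $\tau_0\simeq fJ\cdot\tau_1$ in $W$. Then every neighborhood $O$ of $J$ contains an arc $J'$ from $z_0$ to $z_1$, without fixed points and disjoint from $E\sm J$, over which the two states are connected.
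\end{lema}
\begin{proof}
We may assume that $O$ is inessential in $V$ and has no fixed points. Call two states $(z,\tau)$, $(z',\tau')$ with $z,z'\in O$ \textit{related} if $\tau\simeq f\beta\cdot\tau'$ in $W$ for one, hence every, path $\beta$ from $z$ to $z'$ in $O$. This is an equivalence relation, and states connected over $O$ are related.

Choose points $z_0=p_0<p_1<\ldots<p_n=z_1$ of $J$ and open sets $N_i\subseteq O$ such that $[p_{i-1},p_i]\subseteq N_i$ and $f(N_i)\cap N_i=\emptyset$, with $p_{l-1}<c<p_l$ for some $l$. We will modify $E$ several times, keeping the name $E$ for the current arc.

The following notion is used in both parts of the proof. Let $Y$ be a compact subset of an open set $U$, and let $\tau$ be a path with endpoints outside $U$. Only finitely many components of $\tau^{-1}(U)$ meet $\tau^{-1}(Y)$. In each of them, the part of $\tau$ between its first and last visits to $Y$ is called a \textit{passage}. The passages lie in $U$, and $\tau$ meets $Y$ only during its passages.

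\textbf{First part: Moving the states towards $c$}

Let $N$ be one of the $N_i$, let $z<w<w^+$ be points of $E$ with $[z,w^+]\subseteq N$, and let $(z,\tau)$ be a state. We claim that a subarc $[a,b]$, with $z<a<w\le b\le w^+$, can be replaced by an arc $R\subseteq N$ in such a way that $E$ is still an arc and the following holds: for every $z'\in R\sm\{b\}$, the state $(z,\tau)$ is connected over the new subarc $[z,z']$ to a state at $z'$.

Choose $z<z^-<z^+<w$ so that $\tau$ misses $[z,z^+]$. Let $U$ be a neighborhood of $[z^-,w^+]$ which is inessential in $N\sm\{z\}$. By Lemma \ref{nbhd}, $[z^+,w]$ has a neighborhood $Y\subseteq U$ which is a Peano continuum without local cut points and satisfies $Y\cap E\subseteq(z^-,w^+)$. The endpoints $f(z)$ and $y$ of $\tau$ are outside $N$. Let $Z$ be the set of endpoints of the passages of $\tau$. Let $a$ be the first point of $E$ in $Y$. Then $a\le z^+$, so $a\notin Z$. Apply Lemma \ref{link}(1) with $Q=Y\cap[w,w^+]$ to obtain $R$ and $b$. The arc $R$ meets no point of $E$ before $a$ or after $b$, so we can put it in place of $[a,b]$.

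Replace each passage by a path with the same endpoints which lies in the union of $Y\sm R$ and the old subarc $[w,w^+]$. This union is contained in $U$, so the new path $\tau'$ is homotopic to $\tau$ in $W\sm\{z\}$. Moreover $\tau'$ meets the new subarc $[z,b]$ at most in $b$. Since $[z,b]\subseteq N$ is disjoint from its image, the two basic moves prove the claim.

Now start with $(z_0,\tau_0)$ and apply the claim for $i=1,\ldots,l-1$, with $N=N_i$ and $w=p_i$. Take $w^+$ smaller than $p_{i+1}$ and $c$, and such that $[p_i,w^+]\subseteq N_i\cap N_{i+1}$. Take $z'$ so close to $b$ that the new subarc $[z',p_{i+1}]$ lies in $N_{i+1}$, which allows the next step. No step changes the part of $E$ already traveled. Do the same from $(z_1,\tau_1)$, with the order of $E$ reversed. We are left with a subarc $I=[z,z']\subseteq N_l$ having $c$ in its interior, and with states $(z,\tau)$ and $(z',\tau')$. These are connected to the given states over $[z_0,z]$ and $[z',z_1]$ respectively, so they are related.

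\textbf{Second part: Passing through $c$}

Write $N=N_l$. The path $\tau''=fI\cdot\tau'$ avoids $z'$ and is homotopic to $\tau$ in $W$. Let $\pi=\pi_1(W\sm\{z,z'\},y)$. By Remark \ref{avoidpoints}, $\pi$ maps onto $\pi_1(W\sm\{z\},y)$ and onto $\pi_1(W\sm\{z'\},y)$. Let $H$ and $H'$ be the two kernels. By van Kampen's theorem the kernel of $\pi\to\pi_1(W,y)$ is $HH'$. Take paths $\sigma_0,\sigma_1$ in $W\sm\{z,z'\}$ with $\sigma_0\simeq\tau$ in $W\sm\{z\}$ and $\sigma_1\simeq\tau''$ in $W\sm\{z'\}$. The class of $\overline{\sigma_0}\cdot\sigma_1$ is a product $kk'$ with $k\in H$ and $k'\in H'$. Thus $\sigma=\sigma_0\cdot k$ is a path in $W\sm\{z,z'\}$ such that
$$\sigma\simeq\tau\ \text{ in }W\sm\{z\}\qquad\text{and}\qquad\sigma\simeq\tau''\ \text{ in }W\sm\{z'\}.$$

Choose $z<z^-<z^+<c<w^-<w^+<z'$ so that $\sigma$ misses $[z,z^+]$ and $[w^-,z']$. Let $U$ be a neighborhood of $[z^-,w^+]$ which is inessential in $N\sm\{z,z'\}$. Let $Y\subseteq U$ be a neighborhood of $[z^+,w^-]$ as in Lemma \ref{nbhd}, with $Y\cap E\subseteq(z^-,w^+)$. Since $c$ is thick, $Y$ contains every finite graph. Let $a$ and $b$ be the first and last points of $E$ in $Y$, and let $Z$ be the set of endpoints of the passages of $\sigma$. Then $a,b\notin Z$, and Lemma \ref{link}(2) gives an arc $R$. Replace $[a,b]$ by $R$, obtaining an arc $I'\subseteq N$ from $z$ to $z'$. Replace each passage of $\sigma$ by a path in $Y\sm R$. The new path $\sigma'$ is disjoint from $I'$ and homotopic to $\sigma$ in $W\sm\{z,z'\}$.

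Hence $(z,\tau)$ is connected over $I'$ to $(z,\sigma')$, and then to $(z',\overline{fI'}\cdot\sigma')$. Since $I'\simeq I$ in $N$, we have $fI'\simeq fI$ in $W\sm\{z'\}$. Therefore $\overline{fI'}\cdot\sigma'\simeq\overline{fI}\cdot\tau''\simeq\tau'$ in $W\sm\{z'\}$. The subarc $J'=[z_0,z_1]$ of the final arc has the required properties.
\end{proof}

We can now create and cancel pairs of simple fixed points.

\begin{lema}\label{create}
Let $z\in V$ be a point which is not fixed, and let $\omega$ be a path in $W$ from $z$ to $f(z)$. Let $N\subseteq V$ be a sufficiently small open neighborhood of $z$. There is an admissible homotopy, supported in $N$, from $f$ to a map $f'$ with exactly two fixed points in $N$: a sink at $z$ and a source. They are joined by a path $\eta$ in $N$ with $f'\eta\simeq\eta$ in $W$. The track of $z$ under the homotopy is homotopic in $W$ to $\overline\omega$.
\end{lema}
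\begin{proof}
If $N$ is small, $f|_N$ is homotopic relative to $z$ to a constant map, by a homotopy with values in $W\sm N$. Cutting off this homotopy, we may assume that $f$ is constant near $z$ and has no fixed points in $N$. Choose an embedding $e:[0,1]\to N$ with $e(0)=z$. By Remark \ref{avoidpoints}, $\omega$ is homotopic in $W$ to a path $\theta:[0,2]\to W$ which equals $e$ on $[0,1]$ and avoids $z$ on $[1,2]$. Let $N_0$ be an open neighborhood of $z$, with closure in $N$, on which $f$ is constant and which misses $\theta([1,2])$. Take $0<\delta<1/4$ with $e([0,4\delta])\subseteq N_0$.

By Tietze's theorem there is a map $u:X\to[0,2]$ which is $0$ near $z$, is $2$ outside $N_0$, and satisfies
$$ue(t)=0\ \text{ for }t\le\delta,\qquad ue(t)=2t-2\delta\ \text{ for }\delta\le t\le3\delta,\qquad ue(t)>t\ \text{ for }t>2\delta .$$
Let $f'=\theta u$ on $N_0$ and $f'=f$ elsewhere. The linear homotopy from the constant $2$ to $u$ gives the homotopy from $f$ to $f'$. The fixed points of $f'$ in $N_0$ are of the form $e(t)$ with $ue(t)=t$. They are the sink $e(0)$ and the source $e(2\delta)$. Take $\eta=e|_{[0,2\delta]}$.
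\end{proof}

\begin{prop}\label{cancel}
Suppose that $V$ contains a thick point and only finitely many fixed points of $f$. Let $x$ be a source and $y$ a sink, joined by a path $\beta$ in $V$ such that $f\beta\simeq\beta$ in $W$. Then there is an admissible homotopy, stationary near the other fixed points, from $f$ to a map whose fixed point set is $\Fix(f)\sm\{x,y\}$.
\end{prop}
\begin{proof}
\textbf{First part: The path $\beta$ lies in a set which is inessential in $V$}

In this case $\beta$ is homotopic in $V$ to an arc. By Lemma \ref{thick} there is a thick point $c\in V$ which is not fixed. The arc and $c$ lie in a finite tree in $V$. Take a neighborhood of this tree which is inessential in $V$, and remove from it the fixed points other than $x$ and $y$. Call the resulting connected set $U$. Every path $\alpha$ from $x$ to $y$ in $U$ satisfies $f\alpha\simeq\alpha$ in $W$.

We first choose a suitable arc. By Lemma \ref{nbhd} and the cyclic connectivity theorem \cite[Chapter IV]{Why}, $U$ contains a simple closed curve through $x$ and $c$. Joining $y$ to this curve in $U\sm\{x\}$, we find an arc in $U$ from $x$ to $y$ through $c$. Let $c'$ be a point of this arc strictly between $x$ and $c$, and let $Q$ be the subarc from $c'$ to $y$. Shorten the arc $e$ of the source so that it lies in a connected open neighborhood $N\subseteq U\sm Q$ of $x$. Since $N\sm\{x\}$ is connected, $Q$ extends to an arc $A\subseteq U\sm\{x\}$ from $e(2)$ to $y$. Let $\alpha$ be the arc which follows $e$ from $x$, in the positive direction, up to its first point in $A$, and then follows $A$ to $y$. It passes through $c$. After shortening $e$ again, $\alpha$ begins with $e([0,2])$ and misses $e([-2,0))$. Then $E=e([-2,0])\cup\alpha$ is an arc.

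Let $z_0=e(1)$, and choose $c<z_1<y$ in $E$ so that $f$ is constant on $[z_1,y]$. Consider the states $(z_0,[e(2),y])$ and $(z_1,y)$, where the last $y$ denotes the constant path. They satisfy the hypothesis of Lemma \ref{whitney}, because $f\alpha\simeq\alpha$ in $W$. Apply that lemma with $O$ inessential in $V\sm\{e(1/4)\}$. Let $E'$ be the arc obtained from $E$ by putting $J'$ in place of $[z_0,z_1]$. Parametrize it by an embedding $\gamma:[-2,2]\to V$ with $\gamma=e$ on $[-2,1]$ and $\gamma(2)=y$.

The state $(z_1,y)$ is connected over $J'$ to $(z_0,[e(2),y])$. Continue with the states $(e(t),[e(2t),y])$, where $t$ decreases from $1$ to $1/4$ and the subarcs are taken in $E$. By the choice of $O$, the last of these paths can be deformed in $W\sm\{e(1/4)\}$ to $\gamma|_{[1/2,2]}$. Altogether we have a family of states $(\gamma(t_s),\tau_s)$, $0\le s\le1$, with $1/4\le t_s<2$. It starts at $(z_1,y)$ and ends at $(\gamma(1/4),\gamma|_{[1/2,2]})$. By compactness there is $\rho>0$ such that, for every $s$, $t_s+\rho<2$ and $\tau_s:[0,1]\to W$ misses $\gamma([t_s,t_s+\rho])$. Define $g_s:\gamma([0,2])\to W$ by
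$$g_s(\gamma(t))=\begin{cases}f(\gamma(t))&\text{if }t\le t_s,\\ \tau_s((t-t_s)/\rho)&\text{if }t_s\le t\le t_s+\rho,\\ y&\text{if }t\ge t_s+\rho.\end{cases}$$
This homotopy starts at the restriction of $f$ and is stationary near $x$ and $y$. Each $g_s$ fixes only $x$ and $y$, and $g_1$ takes values in $E'$.

Choose small closed neighborhoods $D_x,D_y\subseteq V$ of $x$ and $y$, which contain no other fixed points and are mapped by $f$ into $E'$. If they are small enough, we can extend $g_s$ to $D=\gamma([0,2])\cup D_x\cup D_y$ by setting $g_s=f$ on $D_x\cup D_y$. Extend $g_1$ to a map $g:X\to E'$. Since $W$ is an ANR, $g_s$ extends to a homotopy $G:O_0\times[0,1]\to W$ from $f$ to $g$, where $O_0\subseteq V$ is an open neighborhood of $D$. The set of points fixed by some $G_s$ is closed in $O_0$ and meets $D$ only in $x$ and $y$, which are interior points of $D$. Shrinking $O_0$, we may assume that this set is $\{x,y\}$. Take $\lambda:X\to[0,1]$ with compact support in $O_0$ and equal to $1$ on an open neighborhood $O_1$ of $\gamma([0,2])$. Let $f_1(q)=G(q,\lambda(q))$ on $O_0$ and $f_1=f$ elsewhere. Then $\Fix(f_1)=\Fix(f)$, and on $O_1$ we have $f_1=\gamma u$ for a map $u:O_1\to[-2,2]$.

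Shrink $O_1$ so that it meets $\gamma([-2,0])$ only inside $D_x\cap\gamma([-1/2,0])$. There $u\gamma(t)=2t$. Take $\mu:X\to[0,1]$ with compact support in $O_1$ and equal to $1$ on $\gamma([0,2])$, and deform $u$ linearly to $u'=(1-\mu)u-2\mu$. A fixed point of $\gamma u'$ in $O_1$ would be a point $\gamma(t)$ with $u'\gamma(t)=t$. But $u'\gamma(t)=-2$ if $t\ge0$, and $u'\gamma(t)\le2t<t$ if $t<0$. So $x$ and $y$ have been removed. Both homotopies are admissible and supported in $O_0$.

\textbf{Second part: The general case}

Write $\beta=\beta_1\cdot\ldots\cdot\beta_m$, where each $\beta_i$ lies in a set $U_i$ which is inessential in $V$. We use induction on $m$. Let $m\ge2$. After a homotopy of $\beta$ we may assume that the endpoint $z$ of $\beta_1$ is not fixed. Apply Lemma \ref{create} at $z$, with $\omega=\overline{\beta_1}\cdot f\beta_1$ and $N\subseteq U_2$. We obtain a map $f'$ with a new sink $z$ and a new source $x'$, and a path $\eta$ from $z$ to $x'$. In $W$ we have $f'\beta_1\simeq f\beta_1\cdot\overline\omega\simeq\beta_1$, and also $f'\eta\simeq\eta$ and $f'\beta\simeq\beta$. Hence the path $\beta'=(\overline\eta\cdot\beta_2)\cdot\beta_3\cdot\ldots\cdot\beta_m$ from $x'$ to $y$ satisfies $f'\beta'\simeq\beta'$ in $W$. Cancel $x$ with $z$ by the first part. This preserves the condition on $\beta'$, which has $m-1$ pieces. By induction we can cancel $x'$ with $y$.
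\end{proof}

It remains to merge fixed points whose indices have the same sign. In a polyhedron this is done with the cone structure at a point. We use an infinite chain of cancellations instead.

\begin{prop}\label{absorb}
Suppose that $f$ has finitely many fixed points. Let $c$ be a thick fixed point and let $x\neq c$ be a simple fixed point equivalent to $c$. Then $f$ is homotopic to a map whose fixed point set is $\Fix(f)\sm\{x\}$. The homotopy is stationary at $c$ and near every fixed point other than $x$ and $c$.
\end{prop}
\begin{proof}
Choose connected open neighborhoods $N_0\supseteq N_1\supseteq\ldots$ of $c$ with diameters tending to zero, such that $\overline{N_0}$ contains no other fixed point, $N_{j+1}$ is inessential in $N_j$, and $f(N_{j+1})\subseteq N_j$. At the same time choose distinct thick points $z_j\in N_j\sm\{c\}$, using Lemma \ref{thick}, and connected open sets $V_j\subseteq N_j$ which contain $z_j$ and $z_{j+1}$ and miss $N_{j+2}$. This is possible because $z_j$ and $z_{j+1}$ are joined by an arc in $N_j\sm\{c\}$, and $N_{j+2}$ can be chosen after $V_j$. Note that $V_i\cap V_j=\emptyset$ if $|i-j|\ge2$.

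We modify $f$ in three rounds. Each round consists of infinitely many homotopies with disjoint supports. The supports, and the values taken on them, converge to $c$. So they combine into one homotopy, which is stationary at $c$.

First, for every $j\ge6$ apply Lemma \ref{create} at $z_j$ with $V=N_j$ and $W=N_{j-1}$. Take the supports pairwise disjoint, the $j$-th one inside $V_{j-1}\cap V_j$. This creates simple fixed points $a_j$ and $b_j$, which we name so that $b_j$ has the same index as $x$ and $a_j$ has the opposite index. For $j\ge 6$, the set $V_j$ now contains four fixed points and is mapped into $N_{j-1}$.

Second, let $j\ge7$ be odd. A path in $V_j$ from $b_j$ to $a_{j+1}$ and its image both lie in $N_{j-1}$, so they are homotopic in $N_{j-2}$. Cancel $b_j$ with $a_{j+1}$ by Proposition \ref{cancel}, with $V=V_j$ and $W=N_{j-2}$.

Third, let $j\ge6$ be even. After the second round $V_j$ is mapped into $N_{j-3}$. Cancel $b_j$ with $a_{j+1}$ in the same way, with $V=V_j$ and $W=N_{j-4}$.

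The resulting map has fixed point set $\Fix(f)\cup\{a_6\}$. It maps $N_6$ into $N_2$, so $a_6$ is equivalent to $c$, and hence to $x$. Cancel $a_6$ with $x$ by Proposition \ref{cancel}, with $V=W=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case of a one-point space is trivial. By Theorem \ref{hopf} we may assume that $f$ has finitely many fixed points, all of them simple. As long as some class contains a sink and a source, cancel them by Proposition \ref{cancel} with $V=W=X$. At the end every non-empty class has non-zero index, so there are exactly $N(f)$ classes.

Let $x$ be a point in one of them. Choose a thick point $c$ which is not fixed and a path $\beta$ from $x$ to $c$. Apply Lemma \ref{create} at $c$ with $\omega=\overline\beta\cdot f\beta$. Then $\beta$ becomes a Nielsen path, so both new fixed points belong to the class of $x$. By Proposition \ref{absorb} we can remove, one at a time, all the points of this class other than $c$. The map does not change near the other classes. Repeating this for each class leaves exactly $N(f)$ fixed points.
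\end{proof}

For the two remaining theorems we recall some facts about a Peano continuum $X$ \cite[Chapter IV]{Why}. Each cyclic element $C$ is a Peano continuum and a retract of $X$. The closure of each component of $X\sm C$ meets $C$ in a single point. Only finitely many cyclic elements, and only finitely many components of $X\sm C$, have diameter greater than a given positive number. Borsuk \cite{Bor32} proved that $X$ has the fixed point property if and only if all its cyclic elements have it, and that $X$ is an absolute retract if and only if all its cyclic elements are.

\begin{proof}[Proof of Theorem \ref{fpp}]
By Borsuk's theorem it suffices to consider a compact connected ANR $X$ without cut points. If all the Nielsen numbers are non-zero, $X$ has the fixed point property. Suppose that $N(f)=0$ for some $f$. If $X$ has no local cut points and is not a surface, Theorem \ref{main} gives a fixed point free map. If $X$ is a surface, it is not the disk or the projective plane, where every Lefschetz number is $1$. So it is $S^2$ or it retracts onto a circle, and it lacks the fixed point property.

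Finally, suppose that $z$ is a local cut point. Let $U$ be a connected open neighborhood of $z$ and let $U_1,U_2$ be different components of $U\sm\{z\}$. Take arcs $A_i\subseteq U_i\cup\{z\}$ starting at $z$. As $X\sm\{z\}$ is connected, it contains an arc $A$ from $A_1$ to $A_2$ which meets them only in its endpoints. Then $A_1\cup A\cup A_2$ contains a simple closed curve $S$ through $z$. Take $\lambda:X\to[0,1]$ with $\lambda(z)=1$ and support in $U\sm A$. The map $X\to S^1$ which equals $\exp(2\pi i\lambda)$ on $U_1$ and $1$ elsewhere is continuous and has degree $\pm1$ on $S$. By the homotopy extension property $X$ retracts onto $S$, so it lacks the fixed point property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The Nielsen number is an invariant of the homotopy type of a self-map of a compact ANR \cite{Fad76}. Assume (3) and replace each $K_i$ by a homotopy equivalent compact polyhedron. These have the fixed point property, and so does their wedge. This proves (2), and (2) clearly implies (1).

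Assume (1), and let $X\simeq K$ be a compact ANR with the fixed point property. A cyclic element of small diameter is null-homotopic in $X$ and is a retract of $X$, so it is contractible. Hence only finitely many cyclic elements $C_1,\ldots,C_r$ are not contractible. We show by induction on $r$ that any compact connected ANR is homotopy equivalent to the wedge of its non-contractible cyclic elements.

If $r=0$, then $X$ is an absolute retract by Borsuk's theorem. If $r=1$, the closures of the components of $X\sm C_1$ are absolute retracts for the same reason. The retraction which collapses all the sufficiently small ones to their attaching points is close to the identity, so $X$ is homotopy equivalent to its image. This image is $C_1$ with finitely many absolute retracts attached at points, and thus $X\simeq C_1$. If $r\ge2$, let $R$ be the component of $X\sm C_1$ which contains the connected set $C_2\sm C_1$. Then $X$ is the one-point union of its retracts $\overline R\supseteq C_2$ and $X\sm R\supseteq C_1$. Each cyclic element of $X$ is a cyclic element of exactly one of them, and the induction hypothesis applies to both.

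By West's theorem \cite{Wes}, each $C_i$ is homotopy equivalent to a finite complex $K_i$. By Theorem \ref{fpp}, every self-map of $K_i$ has non-zero Nielsen number.
\end{proof}

\begin{coro}
\begin{enumerate}
\item No compact ANR homotopy equivalent to $S^n$, $n\ge1$, has the fixed point property.
\item Among compact connected ANRs without cut points, the fixed point property depends only on the homotopy type.
\item If $X$ is a compact connected ANR and $X\times[0,1]$ has the fixed point property, then so does every compact ANR homotopy equivalent to $X$.
\end{enumerate}
\end{coro}
\begin{proof}
In a decomposition of $S^n$ as a wedge of finite complexes, up to homotopy, one summand is homotopy equivalent to $S^n$, and the antipodal map has Nielsen number zero. So (1) follows from Theorem \ref{types}. Part (2) follows from Theorem \ref{fpp} and \cite{Fad76}. So does (3), since $X\times[0,1]$ has no cut points unless $X$ is a point.
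\end{proof}

\begin{obs}
Lemma \ref{reduce} makes no use of the local contractibility of $X$, but Lemma \ref{whitney} does. We do not know whether a metric continuum homotopy equivalent to $S^2$ can have the fixed point property.
\end{obs}

\begin{thebibliography}{99}

\bibitem{Bar} J.A. Barmak. \textit{The fixed point property in every weak homotopy type}. Amer. J. Math. 138 (2016); arXiv:1307.1722.

\bibitem{Bin} R.H. Bing. \textit{Partitioning a set}. Bull. Amer. Math. Soc. 55 (1949), 1101--1110.

\bibitem{Bor32} K. Borsuk. \textit{Einige S\"atze \"uber stetige Streckenbilder}. Fund. Math. 18 (1932), 198--213.

\bibitem{Bor} K. Borsuk. \textit{Theory of retracts}. Monografie Matematyczne 44, PWN, Warsaw, 1967.

\bibitem{Bro66} R.F. Brown. \textit{On a homotopy converse to the Lefschetz fixed point theorem}. Pacific J. Math. 17 (1966), 407--411.

\bibitem{Bro} R.F. Brown. \textit{The Lefschetz fixed point theorem}. Scott, Foresman and Co., Glenview, 1971.

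\bibitem{Die} R. Diestel. \textit{Graph theory}. Fifth edition. Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem{Fad} E. Fadell. \textit{Recent results in the fixed point theory of continuous maps}. Bull. Amer. Math. Soc. 76 (1970), 10--29.

\bibitem{Fad76} E. Fadell. \textit{Nielsen numbers as a homotopy type invariant}. Pacific J. Math. 63 (1976), 381--388.

\bibitem{Hop} H. Hopf. \textit{\"Uber die algebraische Anzahl von Fixpunkten}. Math. Z. 29 (1929), 493--524.

\bibitem{Hu} S.-T. Hu. \textit{Theory of retracts}. Wayne State University Press, Detroit, 1965.

\bibitem{Jia} B. Jiang. \textit{On the least number of fixed points}. Amer. J. Math. 102 (1980), 749--763.

\bibitem{Jia2} B. Jiang. \textit{Fixed points and braids. II}. Math. Ann. 272 (1985), 249--256.

\bibitem{Lop} W. Lopez. \textit{An example in the fixed point theory of polyhedra}. Bull. Amer. Math. Soc. 73 (1967), 922--924.

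\bibitem{Shi} G.-H. Shi. \textit{On least number of fixed points and Nielsen numbers}. Acta Math. Sinica 16 (1966), 223--232.

\bibitem{Tho} C. Thomassen. \textit{Classification of locally $2$-connected compact metric spaces}. Combinatorica 25 (2005), 85--103.

\bibitem{Wag} R. Waggoner. \textit{A fixed point theorem for $(n-2)$-connected $n$-polyhedra}. Proc. Amer. Math. Soc. 33 (1972), 143--145.

\bibitem{Wec} F. Wecken. \textit{Fixpunktklassen. III}. Math. Ann. 118 (1942), 544--577.

\bibitem{Wes} J.E. West. \textit{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}. Ann. of Math. 106 (1977), 1--18.

\bibitem{Why} G.T. Whyburn. \textit{Analytic topology}. Amer. Math. Soc. Colloq. Publ. 28, New York, 1942.

\bibitem{Why48} G.T. Whyburn. \textit{On $n$-arc connectedness}. Trans. Amer. Math. Soc. 63 (1948), 452--456.

\end{thebibliography}
\end{document}
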